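\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{quest*}{Question}
\newtheorem*{def*}{Definition}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathcal{P}}
\newcommand\CV{\mathcal{CV}}
\newcommand\cA{\mathcal{A}}
\newcommand\ee{\mathbf{e}}

\begin{document}

\title{Stabilization of the core variety in the truncated moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Core Variety Theorem of Blekherman and Fialkow solves the truncated moment problem on a function space $V$ by an iteration which stops after at most $\dim V-1$ steps. We find the optimal number of steps for polynomials of degree at most $d$ on subsets of $\RR^n$. Let $N=\binom{n+d-1}{d}$. We prove that $N+1$ steps always suffice, and that for all $n\ge1$ and $d\ge 2$ there is a problem which $N$ steps do not decide. For the classical problem on all of $\RR^n$, we prove that the worst case takes at least $cN$ steps for all $n\geq 1$ and $d\ge4$, where $c>0$ is an absolute constant. In the plane the worst case is asymptotic to $d/2$.
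\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a nonempty subset of $\RR^n$, let $\PP_d$ be the space of real polynomials of degree at most $d\geq 1$ in $n$ variables, and let $V$ consist of their restrictions to $S$. We regard a functional $L\in V^*$ also as a functional on $\PP_d$. The truncated moment problem asks whether $L$ has a \textit{representing measure}, that is, whether $L$ is integration against a positive Borel measure on $S$. The core variety answers this question by an iteration, and this paper is about the length of that iteration.

We begin with the background. For closed $S$, Curto and Fialkow gave solutions in terms of extensions of $L$ to higher degree \cite{CF1,CF2}. Fialkow \cite{F} proposed a method which stays in degree $d$. In the form used in \cite{BF}, one puts $S_0=S$ and
$$S_{i+1}=\{x\in S \mid p(x)=0 \text{ for all } p\in\ker L \text{ that are nonnegative on } S_i\}.$$
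These sets decrease, and their terminal value is the \textit{core variety} $\CV(L)$. When $L$ has a representing measure, di Dio and Schm\"udgen \cite{DS1} identified $\CV(L)$ with the set of possible atoms. The main theorem of Blekherman and Fialkow \cite{BF}, which holds for general function spaces, reads as follows in our setting.

\begin{thm*}[Core Variety Theorem]
Suppose that $L(1)>0$. Then $L$ has a representing measure if and only if $\CV(L)\neq\emptyset$, and in that case $\CV(L)$ is the union of the supports of the finitely atomic representing measures. Moreover, $\CV(L)=S_k$ for some $k\le\dim V-1$.
\end{thm*}

For general function spaces the bound $\dim V-1$ is attained by an example in \cite{BF} built from piecewise rational functions. For polynomials, much less was known. The iteration ends at most one step after it reaches a finite set \cite{BF}, and so it is very short on an irreducible curve (cf. \cite{FZ}). Examples needing two steps appear in \cite{F,DS2}. We know of no earlier example on $\RR^n$ needing more than two, and of no general bound better than $\binom{n+d}{d}-1$.

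\begin{quest*}
How many steps does the Core Variety Theorem need in the polynomial case?
\end{quest*}

We answer this exactly when $S$ may be any subset of $\RR^n$, and up to an absolute constant factor when $S=\RR^n$. The question can also be phrased in the language of conic optimization. The iteration is facial reduction \cite{BW} for the moment cone, and its length corresponds to the singularity degree of a face \cite{St,WW}.

\subsection{Main Results}

Throughout, $N=N(n,d)=\binom{n+d-1}{d}$.

\begin{def*}
The \textit{depth} of $L$ is the least $k$ with $S_k=\CV(L)$. We write $D(n,d)$ for the largest depth of a functional on $\PP_d$ when $S=\RR^n$.
\end{def*}

Our first result replaces $\dim \PP_d$ in the Core Variety Theorem by $N=\frac{n}{n+d}\dim\PP_d$.

\begin{thm*}[Theorem \ref{thm:upper}]
For every $S\subseteq\RR^n$ and $L\in V^*$ we have $\CV(L)=S_{N+1}$. Thus, if $L(1)>0$, then $L$ has a representing measure if and only if $S_{N+1}\ne\emptyset$, and in that case $S_{N+1}$ is the union of the supports of the finitely atomic representing measures.
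\end{thm*}

The index cannot be lowered for any $n\geq1$ and $d\ge2$. For $d=1$ the bound of \cite{BF} equals $N$, and it is attained as well.

\begin{thm*}[Theorem \ref{thm:sharp}]
For all $n,d\ge1$ there is a bounded semialgebraic set $S\subseteq\RR^n$ and a functional of depth $N$ which has a representing measure. If $d\ge2$, there is also such a set and a functional with $L(1)>0$, $S_N\ne\emptyset$ and $S_{N+1}=\emptyset$.
\end{thm*}

These examples depend on a special choice of $S$. Our main lower bound shows that the classical problem is just as slow, up to a factor which depends on neither $n$ nor $d$.

\begin{thm*}[Theorem \ref{thm:classical}]
There is an absolute constant $c>0$ such that
$$c\binom{n+d-1}{d}\le D(n,d)\le\binom{n+d-1}{d}+1\qquad\text{for all } n\ge1,\ d\ge4.$$
The lower bound is attained by functionals which have representing measures.
\end{thm*}

The restriction on $d$ is necessary, and in two variables we can identify the constant.

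\begin{proposition*}[Propositions \ref{prop:small} and \ref{prop:plane}]
If $d\le3$, then $D(n,d)\le2$. For $n=2$ we have $d/2-O(\sqrt d)\le D(2,d)\le d/2+2$.
\end{proposition*}

\begin{rem*}
The sets in Theorem \ref{thm:sharp} are not closed, and we do not know whether a closed set can always attain $N+1$. The constant $c$ given by our proof is very small. The exact value of $D(n,d)$ remains open.
\end{rem*}

\section{Stabilization}

For $i\ge1$, the polynomials in $\ker L$ that are nonnegative on $S_{i-1}$ form a convex cone. Let $f_i$ be the sum of finitely many of them which span the linear hull of this cone. Then $f_i$ is zero on $S_i$ and positive on $S_{i-1}\setminus S_i$.

The first lemma extends the result of \cite{BF} on finite iterates. It is close in spirit to the use of partial polyhedrality in \cite{LMT}.

\begin{lemma}\label{lem:finite}
If $S_{i-1}\setminus S_i$ is finite, then $S_{i+1}=S_i$.
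\end{lemma}
\begin{proof}
Let $p\in\ker L$ be nonnegative on $S_i$. For large $t$, the polynomial $p+tf_i\in\ker L$ is nonnegative on $S_{i-1}$, so it vanishes on $S_i$. Hence $p$ vanishes on $S_i$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $S\subseteq\RR^n$, every $L\in V^*$ has depth at most $N+1$.
\end{theorem}
\begin{proof}
Let $k$ be the depth. For $1\le i\le k-1$, the constructible set
$$W_i=\{z\in\CC^n\mid f_1(z)=\dots=f_{i-1}(z)=0,\ f_i(z)\ne0\}$$
contains $S_{i-1}\setminus S_i$, so it is infinite by Lemma \ref{lem:finite}. Choose a linear form $\lambda$ which is injective on a countably infinite subset of each $W_i$. By Chevalley's Theorem $\lambda(W_i)$ is a constructible subset of $\CC$. Being infinite, it is cofinite. Hence some hyperplane $H=\{\lambda=a\}$ contains a point $z_i\in W_i$ for every $i\le k-1$.

The matrix $(f_i(z_j))$ is triangular with nonzero diagonal, so the restrictions of $f_1,\dots,f_{k-1}$ to $H$ are linearly independent. The polynomials of degree at most $d$ on $H$ form a space of dimension $N$. Thus $k-1\le N$.
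\end{proof}

The statements about measures in the introduction now follow from the Core Variety Theorem. For $S=\RR^n$ the first step gives additional information.

\begin{proposition}\label{prop:small}
If $d\le3$, then $D(n,d)\le2$. For every $d$ we have $D(2,d)\le d/2+2$.
\end{proposition}
\begin{proof}
Let $d\le3$. Since $f_1\ge0$ on $\RR^n$, it has degree at most $2$, so $S_1$ is empty or an affine subspace. Assume the latter. If some $g\in\PP_d$ vanishes on $S_1$ and $L(g)\ne0$, then $1-L(1)g/L(g)\in\ker L$ shows that $S_2=\emptyset$. Otherwise, let $p\in\ker L$ be nonnegative on $S_1$, and compose $p$ with an affine projection onto $S_1$. The result is nonnegative on $\RR^n$ and agrees with $p$ on $S_1$. It therefore lies in $\ker L$ and vanishes on $S_1$. So $S_2=S_1$.

Now let $n=2$; we may assume $f_1\ne0$. An irreducible factor of $f_1$ with infinitely many real zeros changes sign, so it occurs to an even power. Hence $S_1$ lies in the union of a finite set and at most $d/2$ irreducible curves. If $i\ge2$ and $S_{i-1}\setminus S_i$ is infinite, then it has infinitely many points on one of these curves. The polynomial $f_i$, and so $S_i$, then has only finitely many zeros, respectively points, on that curve. This happens at most $d/2$ times, and Lemma \ref{lem:finite} gives the bound.
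\end{proof}

\section{Optimality of the Bound}

As in the example of \cite{BF}, we arrange that each function needed in the iteration is negative near the part of $S$ removed just before. The set $T$ below is built by the classical interpolation scheme of Radon \cite{Rad}.

\begin{lemma}\label{lem:flag}
For all $n,d\ge1$ there are a finite set $T\subset\RR^n$, polynomials $f_1,\dots,f_N\in\PP_d$ vanishing on $T$, lines $\Lambda_1,\dots,\Lambda_N$ and points $P_j\in\Lambda_j$ such that:
\begin{enumerate}
\item every function on $T$ is the restriction of a unique element of $\PP_{d-1}$;
\item $f_i$ vanishes on $\Lambda_j$ for $i<j$, and $P_j$ is a simple zero of $f_j|_{\Lambda_j}$;
\item $f_{j+1}(P_j)\ne0$ for $j<N$, and $P_N\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=1$, let $T$ consist of $d$ points, and let $f_1$ have these points as its roots. For $n\ge2$, take hyperplanes $H_a=\{h_a=0\}$, $0\le a<d$, in general position, and a point $Q_d\in H_{d-1}$ lying on no other $H_a$. By induction, each $H_a$ carries data as in the lemma for degree $d-a$. We call these data \textit{block} $a$, and write $T_a$ for the finite set. For $a=d-1,\dots,0$ in turn, move block $a$ by a generic affine automorphism of $H_a$. Then:
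\begin{itemize}
\item the set $T_a$ and the points $P_j$ of block $a$ avoid $H_0,\dots,H_{a-1}$;
\item if $a\ge1$, the last line of block $a$ meets $H_{a-1}$ in a single point $Q_a$, which avoids $H_0,\dots,H_{a-2}$ and is not a zero of the last polynomial of the block;
\item the first polynomial of block $a$ is nonzero at $Q_{a+1}$.
\end{itemize}
Let $T=\bigcup T_a$. An element of $\PP_{d-1}$ vanishing on $T_0\cup\dots\cup T_a$ is divisible by $h_0,\dots,h_a$ successively. Since $|T|=\dim\PP_{d-1}$, this proves (1).

Put $f_1=h_0\cdots h_{d-1}$ and $P_1=Q_d$, and let $\Lambda_1\not\subset H_{d-1}$ be a line through $Q_d$. Continue the list with the blocks $a=d-1,\dots,0$, modified as follows. Extend each polynomial $g$ of block $a$ to an element of $\PP_{d-a}$, and replace it by $h_0\cdots h_{a-1}g$ minus the interpolant of this product from (1). The interpolant is divisible by $h_0\cdots h_a$. So the new polynomial vanishes on $T$ and on $H_0,\dots,H_{a-1}$, and equals $h_0\cdots h_{a-1}g$ on $H_a$. Keep the lines and points, but replace the last point of block $a\geq1$ by $Q_a$.

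The list has $1+\sum_aN(n-1,d-a)=N$ terms. Properties (2) and (3) follow from the induction hypothesis and the three conditions above. At $Q_a$, the simple zero comes from the factor $h_{a-1}$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all $n,d\ge1$ there is a bounded semialgebraic set $S\subseteq\RR^n$ and a functional of depth $N$ which has a representing measure. If $d\ge2$, there is also such a set and a functional with $L(1)>0$, $S_N\ne\emptyset$ and $S_{N+1}=\emptyset$.
\end{theorem}
\begin{proof}
Take the data of Lemma \ref{lem:flag}. By (2) the $f_j$ are linearly independent, so by (1) they form a basis of the polynomials in $\PP_d$ vanishing on $T$. Change their signs so that $f_{j+1}(P_j)<0$ for $j<N$. Since $P_j$ is a simple zero, there is a bounded open segment $C_j\subset\Lambda_j$ with endpoint $P_j$ on which $f_j>0$. Put
$$S=T\cup C_1\cup\dots\cup C_N,\qquad L(p)=\sum_{t\in T}p(t).$$

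We claim that $S_j=T\cup C_{j+1}\cup\dots\cup C_N$ for $0\le j\le N$. Assume this for some $j<N$, and let $0\ne p\in\ker L$ be nonnegative on $S_j$. Then $p$ vanishes on $T$, so $p=\sum_{i\le h}a_if_i$ with $a_h\ne0$. Suppose that $h>j+1$. On $C_h$ we have $p=a_hf_h$, so $a_h>0$. Then $p(P_{h-1})=a_hf_h(P_{h-1})<0$, although $P_{h-1}$ is a limit of points of $C_{h-1}\subseteq S_j$. Hence $h\le j+1$, and $p$ vanishes on $C_{j+2},\dots,C_N$. The choice $p=f_{j+1}$ removes $C_{j+1}$. This proves the claim, and $L$ has depth $N$.

Now let $d\ge2$, and delete $P_N$ from $S$. Since $P_N$ is a limit of points of $C_N$, the functional $L$ is still well defined on $V$, and a polynomial which is nonnegative on $C_N$ is nonnegative at $P_N$. The same argument therefore gives $S_N=T\setminus\{P_N\}\ne\emptyset$. By (1), some polynomial equals $1$ on $S_N$ and $1-|T|$ at $P_N$. It lies in $\ker L$, so $S_{N+1}=\emptyset$.
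\end{proof}

\section{The Classical Problem}

In this section $S=\RR^n$, $d\ge4$ and $r=\lfloor d/2\rfloor$. We first treat the plane. We then give two constructions over a finite grid, one for $n\ge d$ and one for $d>n$. Grids were used in a similar way in \cite{DK} to bound Carath\'eodory numbers from below.

All the lower bounds come from one criterion. For nonempty $T\subseteq\RR^n$, let $I(T)$ be the space of polynomials in $\PP_d$ vanishing on $T$. Choose a finite $T_0\subseteq T$ with $I(T_0)=I(T)$, let $L(p)=\sum_{t\in T_0}p(t)$, and put $Y=\CV(L)$. Since $I(T)\subseteq\ker L$,
\begin{equation}\label{eq:Y}
\text{every $p\in I(T)$ which is nonnegative on $Y$ vanishes on $Y$.}
\end{equation}

\begin{lemma}\label{lem:crit}
Let $X^1,\dots,X^K$ be sets containing $T$. Suppose that
\begin{enumerate}
\item for $\tau<K$, every $p\in I(T)$ which is nonnegative on $X^\tau$ vanishes on $X^{\tau+1}$;
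\item $X^K\not\subseteq Y$.
\end{enumerate}
Then $L$ has depth at least $K$.
\end{lemma}
\begin{proof}
If $S_{\tau-1}\supseteq X^\tau$, then any $p\in\ker L$ which is nonnegative on $S_{\tau-1}$ lies in $I(T_0)=I(T)$. So $S_\tau\supseteq X^{\tau+1}$ by (1). By induction $S_{K-1}\supseteq X^K$, and hence $S_{K-1}\ne Y$.
\end{proof}

\subsection{The Plane}

Let $\Lambda,\Lambda'\subset\RR^2$ be lines meeting at a point $O$. Two lines $\{u=0\}$ and $\{v=0\}$ through $O$ are \textit{guards} for $\Lambda,\Lambda'$ if $uv$ is nonzero and of opposite signs on $\Lambda\setminus\{O\}$ and $\Lambda'\setminus\{O\}$.

\begin{lemma}\label{lem:guard}
If a polynomial $p$ vanishes on the guards and is nonnegative on $\Lambda\cup\Lambda'$, then $p|_\Lambda$ and $p|_{\Lambda'}$ vanish to order at least $4$ at $O$.
\end{lemma}
\begin{proof}
Write $p=uvg$. The sign condition forces $g(O)=0$. So each restriction vanishes to order at least $3$ at $O$, and hence to order at least $4$ by nonnegativity.
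\end{proof}

\begin{proposition}\label{prop:plane}
We have $D(2,d)\ge r-6\lceil\sqrt r\,\rceil$.
\end{proposition}
\begin{proof}
Let $s=\lceil\sqrt r\,\rceil$, and assume that $K=r-6s$ is positive. Take $3s$ vertical and $3s$ horizontal lines with algebraically independent coordinates, and divide their grid of intersection points into nine blocks of size $s\times s$. Choose distinct grid points $O_0,\dots,O_K$ by going cyclically through the west, north, east and south blocks. Let $\Lambda_i$ be the line through $O_{i-1}$ and $O_i$. It contains no other grid point, and no two of these lines are parallel. Their slopes alternate in sign, so the grid lines through $O_i$ are guards for $\Lambda_i,\Lambda_{i+1}$.

Let $\pi_i$ be the product of the equations of the grid lines and of $\Lambda_{i+1},\dots,\Lambda_K$, so that $\deg\pi_i<r$. Choose a nonnegative polynomial $F_i$ of degree $2r$ on $\Lambda_i$ as follows. At each zero of $\pi_i|_{\Lambda_i}$, its order is that of $\pi_i|_{\Lambda_i}$ rounded up to an even number. Its remaining zeros are double zeros at \textit{extra} points, which lie on none of the other lines. Let $T$ consist of the grid lines and the extra points, and put $X^\tau=T\cup\Lambda_\tau\cup\dots\cup\Lambda_K$.

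Let $p\in I(T)$ be nonnegative on $X^\tau$. We show by downward induction that $p$ vanishes on $\Lambda_i$ for $i>\tau$. By the induction hypothesis $\pi_i$ divides $p$. Since $p|_{\Lambda_i}$ is nonnegative, it has degree at most $2r$ and is a constant multiple of $F_i$. But $F_i$ has order $2$ at $O_{i-1}$, so the constant is zero by Lemma \ref{lem:guard}.

Apply \eqref{eq:Y} to the square of the product of all the lines, which has degree $2r$. This gives $Y\subseteq X^1$. Next, extend $F_i$ to a multiple of $\pi_i$ of degree $2r$. Each line has at most $r$ extra points. So we can add multiples of $\pi_{i-1},\dots,\pi_1$, in this order and of degree at most $2r$, to make the extension vanish at the extra points of $\Lambda_{i-1},\dots,\Lambda_1$. The result lies in $I(T)$, equals $F_i$ on $\Lambda_i$ and vanishes on the later lines. Applying \eqref{eq:Y} for $i=1,\dots,K$ gives $Y\subseteq T$, and Lemma \ref{lem:crit} applies.
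\end{proof}

\subsection{Tours}

We order $\NN^m$ coordinatewise, call $|\delta|=\sum\delta_i$ the \textit{degree} of $\delta$, and put $\Gamma=\{0,\dots,r-1\}^m$. The polynomial $B_\delta(y)=\prod\binom{y_i}{\delta_i}$ has degree $|\delta|$ and equals $1$ at $\delta$. On $\NN^m$ it is positive when $y\ge\delta$ and zero otherwise. If $p(y,x)$ has degree at most $d$, then
\begin{equation}\label{eq:FD}
\sum_{\beta\le\delta}(-1)^{|\delta-\beta|}B_\beta(\delta)\,p(\beta,x)\quad\text{has degree at most $d-|\delta|$ in $x$,}
\end{equation}
because this sum is a finite difference of order $|\delta|$. It is zero if $|\delta|>d$.

A polynomial in $y$ of degree at most $h$ can be given arbitrary values at the points of $\NN^m$ of degree at most $h$. We write $\varphi_{\alpha,h}$ for the one which equals $1$ at $\alpha$ and $0$ at the other such points.

A \textit{tour} of degree $\ell$ is a sequence $\alpha_1,\dots,\alpha_M$ of distinct points of degree $\ell$ such that, for each $j<M$, the \textit{link} $\gamma_j=\max(\alpha_j,\alpha_{j+1})$ has degree $\ell+1$ and
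\begin{equation}\label{eq:tour}
\alpha_h\not\le\gamma_j\quad\text{for all } h<j.
\end{equation}
In particular the links are distinct. The next lemma adapts the Gray code for compositions (cf. \cite{Kl}) so as to keep the coordinates small.

\begin{lemma}\label{lem:tour}
Divide the $m$ coordinates into $G$ nonempty groups, and let $\omega\ge0$ and $E=\ell-G\omega\ge0$ be integers. Call a point of degree $\ell$ \textit{admissible} if its sum over each group is at least $\omega$. Call it a \textit{corner} if it equals $\omega(\ee_{u_1}+\dots+\ee_{u_G})+E\ee_{u_g}$ for some $g$, with $u_i$ in the $i$-th group. Then every corner starts a tour of admissible points which ends at a corner and contains at least the fraction $2^{-G}$ of all admissible points.
\end{lemma}
\begin{proof}
We first arrange all points of degree $\ell$ in a tour from a given $\ell\ee_u$ to some $\ell\ee_v$. The case $m=1$ is trivial. For $m>1$, go through the blocks in which coordinate $u$ equals $\ell,\ell-1,\dots,0$, and within each block use a tour in the other coordinates. If one block ends at $a\ee_u+(\ell-a)\ee_v$, start the next at $(a-1)\ee_u+(\ell-a+1)\ee_v$. No other point of degree $\ell$ lies below the link of these two points. For a link inside a block, lowering coordinate $u$ leads to a later block, and lowering another coordinate is covered by induction on $m$. So \eqref{eq:tour} holds.

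In general, the vectors of group sums are $(\omega,\dots,\omega)+\sigma$ with $|\sigma|=E$. Order them by the first paragraph, starting at $\sigma=E\ee_g$. Choose a residue class modulo $2$ of such vectors which accounts for at least the fraction $2^{-G}$ of the admissible points, and call its members \textit{full}. We keep a current coordinate in each group, initially $u_i$.

For a vector which is not full, visit only the point supported on the current coordinates. For a full vector, visit all points with these sums. Here the first group follows a tour as above, and at each of its points the remaining groups are run through in the same manner. Each run of a group starts at its current coordinate, and the coordinate where it ends becomes current. The resulting sequence ends at a corner.

To check \eqref{eq:tour}, let $\beta\le\gamma_j$ be admissible. If the move from $\alpha_j$ to $\alpha_{j+1}$ changes the sums, then $\beta$ is supported on the current coordinates. So $\beta=\alpha_j$, or the sums of $\beta$ come later. Suppose instead that the move is within group $i$, so that $\gamma_j$ has two nonzero coordinates in that group. If $\beta$ arises by lowering a coordinate in group $i$, then $\beta=\alpha_j$ or $\beta$ comes later, by the first paragraph. Otherwise the sums of $\beta$ are not full and $\beta$ has two nonzero coordinates in one group, so $\beta$ is never visited.
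\end{proof}

\begin{lemma}\label{lem:size}
There is a constant $n_0\geq10$ with the following property. Let $m,d\ge n_0$ and $0.9d\le\ell\le d$. Take three groups whose sizes differ by at most one, and $\omega=\lceil0.27d\rceil$. Then $E\ge0$, $\omega+E+1\le r-1$, and the tours of Lemma \ref{lem:tour} have length at least $\frac1{16}\binom{m-1+\ell}{m-1}$.
\end{lemma}
\begin{proof}
For large $d$ we have $E\geq 0.09d-3\ge0$ and $\omega+E+1\le0.46d+1\le r-1$. For a uniformly random point of degree $\ell$, a group sum has a beta-binomial distribution. Its mean is at least $0.29d$ for large $m$, and its variance is at most $\ell(\ell+m)/(4m+4)$, which is $o(d^2)$ as $m,d\to\infty$. By Chebyshev's inequality, at least half of the points are admissible.
\end{proof}

\subsection{Many Variables}

The chain of quadratic inequalities in the next proof is modelled on the standard semidefinite program of maximal singularity degree \cite{St}.

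\begin{proposition}\label{prop:many}
If $\Gamma$ contains a tour of degree $d-1$ and length $M$, then $D(m+4k+5,d)\ge kM$ for every $k\ge1$.
\end{proposition}
\begin{proof}
Let $X$ be the set of $(y,x,w)\in\Gamma\times\RR^{2k}\times\RR$ at which the following $2k+4$ polynomials $g_i$ are nonnegative, where the indices of $x$ are taken modulo $2k$:
$$d-|y|,\qquad(|y|-d+1)^2-w^2,\qquad(1-w)x_1,\qquad(1+w)x_{k+1},\qquad x_{i+1}+x_i^2.$$
Thus $w=0$ when $|y|=d-1$, and $|w|\le1$ when $|y|=d$. For odd $j$ put $J_j=\{1,\dots,k\}$ and $w_j=-1$. For even $j$ put $J_j=\{k+1,\dots,2k\}$ and $w_j=1$. Let $T\subseteq X$ consist of
\begin{itemize}
\item all points of $X$ with $|y|\le d-1$ and $y$ outside the tour;
\item the points of $X$ over $\alpha_j$ with $x_i=0$ for all $i\in J_j$;
\item the points $(\gamma_j,0,w_j)$, for $j<M$.
\end{itemize}

We first reduce to working on $X$. The set $\widetilde X=\{(y,x,w,z)\mid y\in\Gamma,\ z_i^2=g_i\}$ lies in $\RR^{m+4k+5}$ and projects onto $X$. It is the zero set of the nonnegative polynomial $\sum_i\prod_{a<r}(y_i-a)^2+\sum_i(z_i^2-g_i)^2\in\PP_d$. We apply Lemma \ref{lem:crit} to the preimages in $\widetilde X$ of $T$ and of the sets $X^\tau$ below. Then $Y\subseteq\widetilde X$ by \eqref{eq:Y}, and we let $Y'$ be its image in $X$. Averaging an element of $\PP_d$ over the sign changes of $z$, and replacing $z_i^2$ by $g_i$, gives a polynomial in $(y,x,w)$ of degree at most $d$. It therefore suffices to verify condition (1) for such polynomials.

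List the pairs $(j,i)$ with $i\in J_j$ lexicographically, with index $\tau=1,\dots,K=kM$. For $\tau<K$, let $C_\tau\subset X$ be the curve on which $x_i=s$, $x_{i+1}=-s^2$, $s\ge0$, and the other coordinates of $x$ vanish. It lies over $\alpha_j$, with $w=0$, unless $i$ is the last element of $J_j$. In that case it lies over $\gamma_j$, with $w=w_j$. For the last pair, let $C_K$ be the ray over $\alpha_M$ with $x_i=s\geq0$ and the other coordinates of $(x,w)$ zero. Put $X^\tau=T\cup C_\tau\cup\dots\cup C_K$.

Let $p(y,x,w)$ have degree at most $d$ and vanish on $T$. For $|\beta|\le d-2$ the fibre of $X$ over $\beta$ has interior points, so $p(\beta,\cdot)=0$. By \eqref{eq:FD}, $p(\alpha,\cdot)$ is affine for $|\alpha|=d-1$. The definition of $T$ then shows that $p(\alpha,x,0)=0$ for $\alpha$ outside the tour, and that
$$p(\alpha_j,x,0)=\sum_{i\in J_j}c_{(j,i)}x_i,\qquad p(\gamma_j,x,w_j)=\sum_{h\ge j}B_{\alpha_h}(\gamma_j)\,p(\alpha_h,x,0).$$
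The second formula uses \eqref{eq:FD}, \eqref{eq:tour} and $p(\gamma_j,0,w_j)=0$. Thus $p|_{C_\tau}$ involves only the coefficients $c_\sigma$ with $\sigma\ge\tau$.

Let $\sigma$ be the largest index with $c_\sigma\ne0$, and suppose that $\sigma>\tau$. On $C_\sigma$, the polynomial $p$ is a positive multiple of $c_\sigma s$. On $C_{\sigma-1}$, its coefficient of $s^2$ is a negative multiple of $c_\sigma$. So $p$ cannot be nonnegative on $X^\tau$. This proves condition (1).

For condition (2) we use \eqref{eq:Y} repeatedly. If $|\gamma|=d$ and $\gamma$ is not a link, then $B_\gamma$ shows that $Y'$ has no point over $\gamma$. By \eqref{eq:tour} we can solve a triangular system to find a linear combination $\psi$ of the $B_{\alpha_h}$ with $\psi(\gamma_j)=w_j$ for all $j<M$. The polynomial $\sum_{j<M}B_{\gamma_j}-\psi w$ vanishes on $X$ for $|y|<d$, and equals $1-w_jw\ge0$ over $\gamma_j$. Hence $w=w_j$ on the part of $Y'$ over $\gamma_j$.

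We now show, by induction on $(j,i)$, that $B_{\alpha_j}x_i$ vanishes on $Y'$. It vanishes on $T$, so it suffices to check that $x_i\ge0$ on $Y'$ over $\alpha_j$ and over each link $\gamma_h\ge\alpha_j$. If $i$ is not the first element of $J_j$, this follows from $x_{i-1}=0$. Suppose that $i$ is the first element. Over $\alpha_j$ and $\gamma_j$, it follows from the inequalities involving $1\pm w$. Any other link above $\alpha_j$ has $h<j$. Over it the coordinates in $J_h$ already vanish, and $J_h$ contains $i$ or $i-1$. This completes the induction, and it follows that $C_K\not\subseteq Y'$.
\end{proof}

\subsection{High Degree}

When $d$ is much larger than $n$, the points of a single degree are too few. We join tours of many degrees, and place a chain of lines in the plane over each of their points.

\begin{proposition}\label{prop:high}
Let $m\ge1$ and let $d_0\ge400$ be even. Put $d_b=d_0+100b$ and $\ell_b=d-d_b$, and assume $\ell_R\ge0$. Suppose that for $b=1,\dots,R$ the grid $\Gamma$ contains a tour $\alpha_{b,1},\dots,\alpha_{b,M_b}$ of degree $\ell_b$, with links $\gamma_{b,j}$, and a further point $\gamma_{b,M_b}$ of degree $\ell_b+1$. Suppose that this point lies above $\alpha_{b,M_b}$, above no other point of that tour, and, if $b<R$, above $\alpha_{b+1,1}$. Then $D(m+2,d)\ge\sum_bbM_b$.
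\end{proposition}
\begin{proof}
We work in $\RR^m\times\RR^2$.

\smallskip\noindent\textit{The lines.} We choose lines in $\RR^2$ in stages $b=1,\dots,R$. Stage $b$ introduces a \textit{spine line} $\Lambda_b$, two \textit{buffers} $U_b,U_b'$ and two \textit{ports} $A_b,A_b'$. Stage $1$ also introduces the spine line $\Lambda_0$. The \textit{path} of $\alpha_{b,j}$ is the sequence
\begin{equation}\label{eq:path}
A_b,\ U_b,\ \Lambda_0,\ \dots,\ \Lambda_b,\ U_b',\ A_b'
\end{equation}
for odd $j$, and its reverse for even $j$. There is one exception: for $b\ge2$ and $j=1$, we replace $A_b$ by the last line of the path of $\alpha_{b-1,M_{b-1}}$. Thus each path starts with the line at which the previous path ends.

Two lines form a \textit{junction} if they are consecutive in \eqref{eq:path} or in a path. For each junction we add two guards, at the stage of the more recent of its two lines. We choose the lines so that no two are parallel and no three are concurrent, apart from the four lines at a junction. Let $\cA_b$ be the set of lines of the first $b$ stages. A stage adds at most $17$ lines, so $|\cA_b|\le20b$. Each spine line of $\cA_{b-1}$ takes part in at most one junction of stage $b$.

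For a line $\Lambda$ in a path of stage $b$, choose a finite set $Z_b(\Lambda)\subset\Lambda$ of \textit{marked points}. It consists of the intersections of $\Lambda$ with the other lines of $\cA_b$, together with \textit{extra} points which lie on no other line of $\cA_R$. Give multiplicity $4$ to the junction points of $\cA_b$, and multiplicity $2$ to the other marked points. We choose the extra points so that:
\begin{itemize}
\item the total multiplicity is $d_b+2$ if $\Lambda$ is a spine line or a buffer;
\item it is $d_a$ if $\Lambda$ is a port introduced at stage $a\in\{b-1,b\}$;
\item $Z_b(\Lambda)\supseteq Z_{b-1}(\Lambda)$ if $\Lambda$ is a spine line of $\cA_{b-1}$.
\end{itemize}
This is possible because the intersections contribute at most $40b\le d_{b-1}$, and a new stage adds at most $40$ to their contribution.

\smallskip\noindent\textit{The sets $X$ and $T$.} Put $\cA_0=\emptyset$. We declare the following lines to be \textit{present} at $\delta\in\Gamma$:
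$$\cA_b\ \text{ if }|\delta|=\ell_b,\ b\geq1;\qquad\cA_{b-1}\ \text{ if }\ell_b<|\delta|<\ell_{b-1};\qquad\cA_R\ \text{ if }|\delta|<\ell_R.$$
No line is present if $|\delta|\ge\ell_0$. In addition, the last line of the path of $\alpha_{b,j}$ is present at $\gamma_{b,j}$. Note that a line present at $\delta$ is present at every $\beta\le\delta$.

A line present at $\delta$ is \textit{movable} if it is a spine line and $|\delta|\ge\ell_R$, or if $\delta$ is a tour point and the line is in its path. Otherwise it is \textit{fixed}. Let $X$ be the union of the sets $\delta\times\Lambda$ over all present lines. Let $T\subseteq X$ consist of $\delta\times\Lambda$ for fixed $\Lambda$, and of $\delta\times Z_b(\Lambda)$ for movable $\Lambda$, where $\ell_b\le|\delta|<\ell_{b-1}$.

List the lines $\alpha_{b,j}\times\Lambda$ of all paths as $C_1,\dots,C_K$, ordered by $b$, then by $j$, then along the path. Clearly $K\ge\sum bM_b$. If $C_\tau$ belongs to stage $b$, let $X^\tau$ be the union of $T$, the lines $C_\tau,\dots,C_K$, and the part of $X$ over all $\delta$ with $|\delta|\le\ell_b$ which are not in the $b$-th tour. We verify the two conditions of Lemma \ref{lem:crit}.

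\smallskip\noindent\textit{Condition (1).} Let $p\in I(T)$ be nonnegative on $X^\tau$. We show that $p$ vanishes on every movable line $\delta\times\Lambda\subseteq X^\tau$ other than $C_\tau$. This suffices, since $X^{\tau+1}$ is the union of $T$ and some of these lines. On such a line $p$ has at least a double zero at each marked point. By Lemma \ref{lem:guard}, it has a zero of order at least $4$ at each junction whose guards are present at $\delta$ and whose other line lies in $X^\tau$.

First let $\Lambda$ be a spine line or a buffer, and use induction on $|\delta|$. For all $\beta<\delta$, the polynomial $p$ vanishes on $\beta\times\Lambda$. By \eqref{eq:FD}, its restriction to $\delta\times\Lambda$ has degree at most $d-|\delta|$.

Suppose that $|\delta|=\ell_b$. Every line forming a junction with $\Lambda$ in $\cA_b$ is fixed, or is a neighbor of $\Lambda$ in the path of $\delta$, or is a spine line over a point outside the tour. Since $\delta\times\Lambda\ne C_\tau$, all these lines lie in $X^\tau$. So the restriction has $d_b+2$ zeros and degree at most $d_b$. Suppose instead that $\ell_b<|\delta|<\ell_{b-1}$. Then only a junction of stage $b$ can fail to give order $4$, and there is at most one. So the restriction has $d_b$ zeros and degree less than $d_b$. In both cases it vanishes.

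We treat the ports by downward induction. Let $C_i=\alpha\times\Lambda$, with $i\ge\tau$, be the last line of the path of $\alpha=\alpha_{b,j}$. If $i<K$, then $C_{i+1}=\alpha'\times\Lambda$, where $\alpha'$ is the next tour point. Let $\beta\le\gamma_{b,j}$ be different from $\alpha$ and $\alpha'$. By \eqref{eq:tour} and the hypothesis on $\gamma_{b,M_b}$, the line $\beta\times\Lambda$ is fixed or is some $C_{i'}$ with $i'>i+1$. In either case $p$ vanishes on it.

Since $|\alpha|-|\alpha'|$ is $0$ or $100$, the terms for $\alpha$ and $\alpha'$ in \eqref{eq:FD} at $\gamma_{b,j}$ have the same sign. So a positive combination of $p|_{C_i}$ and $p|_{C_{i+1}}$ has degree less than $d_b$; for $i=K$ the second term is absent. Both are nonnegative, so each has degree less than $d_b$. But $p|_{C_{i+1}}$ has $d_b$ zeros, and so does $p|_{C_i}$ if $i>\tau$. These restrictions therefore vanish.

\smallskip\noindent\textit{Condition (2).} Applying \eqref{eq:Y} to $\sum_i\prod_{a<r}(y_i-a)^2$ gives $Y\subseteq\Gamma\times\RR^2$. For $\delta\in\Gamma$ with $|\delta|\le\ell_0$, multiply $B_\delta$ by the squares of the equations of the lines present at $\delta$. The product has degree at most $d$, vanishes on $X$ and is nonnegative on $\Gamma\times\RR^2$. Hence $Y\subseteq X$.

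We prove the following claim by induction on $\tau$. It implies that $C_K\not\subseteq Y$.
\begin{quote}
If $C_\tau=\alpha\times\Lambda$ belongs to stage $b$, then $Y\cap(\delta\times\Lambda)\subseteq\delta\times Z_b(\Lambda)$ for $\delta=\alpha$. If $\Lambda$ is a spine line, this holds for every $\delta\ge\alpha$ at which $\Lambda$ is present.
\end{quote}
Let $\Lambda^-$ be the predecessor of $\Lambda$ in the path, if there is one. Let $F\ge0$ be a polynomial on $\Lambda$ whose zeros are the points of $Z_b(\Lambda)$ with their multiplicities, except that the order at $\Lambda\cap\Lambda^-$ is $2$. Let $\pi$ be the product of the equations of the lines of $\cA_b$ other than $\Lambda$ and $\Lambda^-$. Then $F=\pi g$ on $\Lambda$, with $\deg g=\deg F-\deg\pi$. Call a polynomial on $\RR^2$ \textit{small} if its degree is at most $d_b/2+20b+2$, which is less than $d_{b-1}$. Put $\varphi=\varphi_{\alpha,\ell_{b-1}+1}$. The product of $\varphi$ and a small polynomial lies in $\PP_d$.

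Suppose first that $\Lambda^-$ exists. Then $\deg F=d_b-2$ if $\Lambda$ ends the path, and $\deg F=d_b$ otherwise. Let $u$ and $v$ be equations of $\Lambda$ and $\Lambda^-$, and write $g=g(v)$ using $v$ as a coordinate on $\Lambda$. Put
$$f'=\pi\cdot(g(v)-g(0)),\qquad f''=\pi\cdot(g(0)+uh),\qquad f=f'+f''.$$
Here $h$ is chosen by interpolation so that $f''$ is small and vanishes at the extra points of $Z_b(\Lambda^-)$. Then $f$ equals $F$ on $\Lambda$ and vanishes on $Z_b(\Lambda^-)$, while $f'$ vanishes on $\Lambda^-$. Both $f'$ and $f''$ vanish on the remaining lines of $\cA_b$. Define $P\in\PP_d$ by
$$P=\begin{cases}B_\alpha f'+\varphi f''&\text{if $\Lambda$ is the second line of the path,}\\ \varphi_{\alpha,\ell_b+1}f&\text{if $\Lambda$ is the last line,}\\ B_\alpha f&\text{otherwise.}\end{cases}$$

Over $\alpha$ we have $P=f$, and $P=0$ over the other points of degree at most $\ell_b$. At points of larger degree only lines of $\cA_b$ are present, and the buffers of stage $b$ are absent. A port of stage $a$ is present only in degrees at most $\ell_a+1$. So in the first two cases $P$ vanishes on $X$ away from $\alpha$. In the third case it can also be nonzero over $\delta\geq\alpha$, but only on those of $\Lambda,\Lambda^-$ which are spine lines, and there it is a positive multiple of $f$. The marked sets on spine lines increase with the stage, so $P\in I(T)$. By the claim for $C_{\tau-1}$, we have $P\ge0$ on $Y$. Now \eqref{eq:Y} gives the claim for $C_\tau$.

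Finally, suppose that $\Lambda$ starts the path, so that it is a port introduced at a stage $a\in\{b-1,b\}$. Extend $F$ to a multiple $f$ of $\pi$ of degree $d_a$. Choose a small multiple $f''$ of $\pi$ which agrees with $f$ at the extra points of $Z_a(\Lambda)$. Then $f-f''$ vanishes on $Z_a(\Lambda)$.

Let $\mathcal E$ be the set of $i$ such that $\alpha_{a,i}$ comes before $\alpha$ and its path ends in $\Lambda$. We define a polynomial $\psi(y)$ of degree at most $\ell_a$ by its values at the points of degree at most $\ell_a$. It equals $1$ at $\alpha$, and $0$ at the other points except the $\alpha_{a,i}$ with $i\in\mathcal E$. We choose these last values in decreasing order of $i$ so that $\psi(\gamma_{a,i})=0$. This is possible because \eqref{eq:FD} expresses $\psi(\gamma_{a,i})$ through the values below $\gamma_{a,i}$. These include $\psi(\alpha_{a,i})$, with a nonzero coefficient, and no value at an earlier point of that tour. If $i\notin\mathcal E$ and the path of $\alpha_{a,i}$ ends in $\Lambda$, then $\alpha_{a,i}$ comes after $\alpha$. In that case $\psi$ vanishes at all points strictly below $\gamma_{a,i}$, so again $\psi(\gamma_{a,i})=0$.

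Put $P=\psi\cdot(f-f'')+\varphi f''\in\PP_d$. The line $\Lambda$ is present only in degrees at most $\ell_a$ and at the points $\gamma_{a,i}$ just considered. Hence $P$ equals $F$ on $C_\tau$ and vanishes on the rest of $X$, except on the lines $\alpha_{a,i}\times\Lambda$ with $i\in\mathcal E$. On those lines it vanishes on $Z_a(\Lambda)$, which contains their points of $T$ and, by induction, their points of $Y$. So \eqref{eq:Y} applies, and the claim is proved.
\end{proof}

We conclude by combining the constructions.

\begin{theorem}\label{thm:classical}
There is an absolute constant $c>0$ such that $cN\le D(n,d)\le N+1$ for all $n\ge1$ and $d\ge4$. The lower bound is attained by functionals which have representing measures.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:upper}. Every functional in Lemma \ref{lem:crit} has a representing measure. Below, $c$ denotes various positive absolute constants. A point evaluation has depth at least $1$, so we may ignore $n=1$ and any finite set of pairs $(n,d)$. Proposition \ref{prop:plane} covers $n=2$. Put $n_1=\max(6000,2n_0)$.

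\smallskip\noindent\textit{Case 1: $n\ge d$.} We may assume $n\ge n_1$. Let $k=\lceil n/(4d)\rceil$ and $m=n-4k-5$, so that $m\ge n/2$ and $n-m\le10n/d$. The grid $\Gamma$ contains a tour of degree $d-1$ and length $M\ge c\binom{m+d-2}{d-1}$. For $d\ge n_0$ this is Lemma \ref{lem:size}. For $d<n_0$, use Lemma \ref{lem:tour} with $d-1$ groups of nearly equal size and $\omega=1$. The admissible points are then at least $\lfloor m/(d-1)\rfloor^{d-1}$ vectors with entries $0$ and $1$. Now
$$\binom{m+d-2}{d-1}\Big/\binom{n+d-2}{d-1}=\prod_{i=m}^{n-1}\frac{i}{i+d-1}\ge\exp\Big(-\frac{(n-m)d}{m}\Big)\ge e^{-20},$$
and $\binom{n+d-2}{d-1}=Nd/(n+d-1)\geq Nd/(2n)$. By Proposition \ref{prop:many}, $D(n,d)\ge kM\ge cN$.

\smallskip
In the remaining cases we put $m=n-2$ and use Proposition \ref{prop:high}. We take the tours from Lemma \ref{lem:tour}, with the same groups and the same $\omega$ for all $b$. If a tour ends at the corner $\alpha=\omega\sum\ee_{u_i}+E\ee_{u_g}$, we set $\gamma_{b,M_b}=\alpha+\ee_{u_g}$ and start the next tour at the corner $\alpha-100\ee_{u_g}$. Since $\alpha$ is the only admissible point below $\gamma_{b,M_b}$, the hypotheses hold provided that $E\geq0$ and $\omega+E+1\le r-1$ at every stage.

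\smallskip\noindent\textit{Case 2: $d>n\ge n_1$.} Let $d_0=400$ and $R=\lceil d/n\rceil$. Then $d_R\le600d/n\le d/10$, so Lemma \ref{lem:size} applies at every stage. It gives
$$M_b\ge\frac1{16}\binom{m-1+\ell_b}{m-1}\ge\frac1{16}\Big(1-\frac{600}n\Big)^{m}\binom{m-1+d}{m-1}\ge c\binom{m-1+d}{m-1}.$$
Since $N=\binom{m+1+d}{m+1}\le(4d/n)^2\binom{m-1+d}{m-1}$, we obtain $\sum bM_b\ge cN$.

\smallskip\noindent\textit{Case 3: $3\le n<n_1$.} We may assume that $d$ is large. Take one group, $\omega=0$, $d_0=2\lceil0.3d\rceil$ and $R=\lfloor d/1000\rfloor$. Then $0.29d\le\ell_b\le0.4d$, so the tours lie in $\Gamma$ and $M_b\ge cd^{m-1}$. Hence $\sum bM_b\ge cd^{n-1}\ge cN$.
\end{proof}

\end{document}
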